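\documentclass[12pt, letterpaper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\Large\bfseries}{}{0em}{}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sext}{S_\mathrm{ext}}

\title{\textbf{Can a stable black hole be past its Page time?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract:} A black hole in a box escapes the Page-time paradox if it equilibrates while it still has more entropy than its radiation. This is known to happen when the pressure of the matter is a constant fraction, at most one half, of its energy density. I replace that restriction with causality. If sound is no faster than light, the matter in globally stable equilibrium with a Schwarzschild black hole has at most half the entropy of the hole, and one half is optimal. Every state beyond the Page point, in equilibrium or not, misses the maximum entropy by a fixed fraction of the horizon entropy. The equilibrium bound persists, with an explicit correction, for strongly self-gravitating spherical fluids. I also obtain the optimal bound for a hole of fixed charge: global stability excludes the paradox for all causal neutral matter precisely when $|Q|/M\leq0.322\ldots$
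\end{quote}

\bigskip
Clausius ended his memoir of 1865 with two sentences~\cite{Clausius}:
\begin{quote}
The energy of the world is constant. The entropy of the world tends towards a maximum.
\end{quote}

The second leaves open which maximum is meant. A supersaturated vapour passes every test based on small fluctuations, yet one sufficiently large droplet reveals that it was never in its state of greatest entropy. A system that does occupy that state must win against every competitor, however remote, and a well-chosen competitor can tell us much about a substance whose equation of state we do not know. I apply this idea to a black hole in a box, for which the most instructive competitor is the box without the hole.

\section{The question}
Let a black hole form from a pure state. If its Bekenstein--Hawking entropy $S_{bh}$ limits its entanglement with the outside, the von Neumann entropy of the exterior obeys $\Sext\leq S_{bh}$. Hawking radiation, however, raises $\Sext$ and lowers $S_{bh}$. The resulting conflict is the Page-time paradox~\cite{Page93,Wallace,Almheiri}. It arises only once the system reaches a state with $\Sext>S_{bh}>0$, which I call \emph{post-Page}.

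Arderucio Costa~\cite{Costa} asked whether a confined hole can be post-Page in equilibrium. He took matter whose pressure $P$ and energy density $u$ satisfy $P=qu$ with constant $q$. From Hawking's criterion for local stability~\cite{Hawking76}, he found that its entropy obeys $S_m<2qS_{bh}$. This removes the paradox for $q\leq\frac12$. It leaves open the range $\frac12<q\leq1$ and all matter with variable $P/u$, and it omits self-gravity and charge.

Global stability was worked out for black-body radiation by Gibbons and Perry~\cite{GP} (see Ref.~\cite{Page05} for other dimensions). Ageev, Aref'eva and Rusalev~\cite{Ageev} found that a nearby mirror removes the paradox for an eternal black hole, and suggested, without verifying it, a link between the paradox and thermodynamic instability. My aim is to establish such a link for arbitrary causal matter.

I use Planck units and start from three hypotheses about a box of total energy $E$:
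\begin{enumerate}
\item The energies of the hole and the matter add, and so do their entropies. A Schwarzschild hole of mass $M$ has $S_{bh}=4\pi M^2$.
\item Energy is the only constraint. The greatest entropy the matter can have at mean energy $E_m$ is a continuous function $S_m(E_m)$, with $S_m(0)=0$ and a positive derivative $1/T$ for $E_m>0$.
\item For some $0<c\leq1$, the function $S_m^{1+c}$ is convex. As explained below, this says that the squared speed of sound never exceeds $c$.
\end{enumerate}
The total entropy is then
\begin{equation}
S(M)=4\pi M^2+S_m(E-M),\qquad 0\leq M\leq E.
\label{total}
\end{equation}
I call a local maximum of $S$ \emph{locally stable} and reserve \emph{stable} for a global maximum, whose value I denote by $S_*$. I shall prove the following propositions.
\begin{enumerate}
\item[A.] Every stable equilibrium containing a black hole satisfies
\begin{equation}
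S_m\leq\tfrac12S_{bh}.
\label{half}
\end{equation}
Every locally stable one satisfies $S_m\leq2cS_{bh}$. Neither constant can be lowered under hypotheses 1--3.
\item[B.] Every configuration with $\Sext\geq S_{bh}>0$, whatever the number of holes and the state of the matter, satisfies $\Sext+S_{bh}\leq S_*-\frac{2}{45}S_{bh}$.
\item[C.] Replace hypothesis 1 with Einstein's equations for a spherical fluid with mass function $m(r)$. In a stable equilibrium, for every $\ell>M$, the fluid in the region $r-2m(r)\geq\ell$ has entropy at most $\frac12\frac{\ell+M}{\ell-M}S_{bh}$.
\item[D.] Let the hole carry a fixed charge $Q$, and let the matter be neutral. A stable equilibrium with $|Q|<M$ satisfies
\begin{equation}
\frac{S_m}{S_{bh}}\leq\frac{(1+t)(1+3t)}{2},\quad\text{where}\quad\frac{2t^2}{1+3t}=\frac{M}{\sqrt{M^2-Q^2}}-1,\quad t\geq0.
\label{charged}
\end{equation}
This bound is attained for every value of $|Q|/M<1$.
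\end{enumerate}
The local half of A contains the bound of Ref.~\cite{Costa} as the case $P=cu$. The global half closes the range that was left open there.

\section{Hypotheses' Strengths and Limitations}
The first hypothesis is shared with Refs.~\cite{Costa,Hawking76,GP}. It neglects the redshift and the weight of the matter, as is appropriate when the box is much larger than its gravitational radius. It also treats the short-distance entanglement across the horizon as already included in $S_{bh}$. Proposition C restores the redshift and the weight.

The second describes a neutral box whose walls can absorb momentum and angular momentum. Particle numbers impose no constraint, because the hole does not conserve them, so all chemical potentials vanish. Since $S_m$ is a maximum, any state of the matter, thermal or not, has $\Sext\leq S_m(E_m)$.

The third says that $S_m^c/T$, which is proportional to the derivative of $S_m^{1+c}$, does not decrease with energy. For a homogeneous fluid of entropy density $s$, we have $\dd P=s\,\dd T$ and $\dd u=T\,\dd s$, so the hypothesis reads
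\[
\frac{\dd P}{\dd u}=\frac{\dd\ln T}{\dd\ln s}\leq c.
\]
The formulation by convexity has the advantage of covering phase transitions and finite boxes. If it holds for some $c$, it holds for $c=1$, because $S_m^2$ is an increasing convex function of $S_m^{1+c}$. I shall often use the fact that a convex function lies above its tangents:
\begin{equation}
S_m(E_m+\Delta)^{1+c}\geq S_m^{1+c}\left[1+\frac{(1+c)\Delta}{TS_m}\right],
\label{tangent}
\end{equation}
where $S_m$ and $T$ on the right are evaluated at $E_m$. Equality holds for $P=cu$.

For $c=1$, the hypothesis follows from relativity. That thermodynamic stability implies causality is known from Ref.~\cite{GAH}; here is a short derivation of the version I need. Take any field theory, however strongly coupled, with a Lorentz-covariant thermodynamic limit. By this I mean that, for $|b|<\beta$,
\[
\lim_{V\to\infty}\frac1V\ln\operatorname{tr}e^{-\beta H+b\Pi}=\beta P(T),\qquad T^{-2}=\beta^2-b^2,
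\]
where $H$ is the Hamiltonian and $\Pi$ is a component of the momentum. The left side is convex in $(\beta,b)$ by H\"older's inequality. Along the line $\beta-b=\eta>0$, the variable $z=T^{-2}$ is an affine parameter and $\beta=(z+\eta^2)/2\eta$. Hence $(z+\eta^2)P$ is convex in $z$ and, letting $\eta\to0$, so is $zP$. The map $h(z)\mapsto z\,h(1/z)$ preserves convexity, so $P$ is a convex function of $T^2$. About any equilibrium state $(u_0,s_0,T_0)$, it follows that
\[
P(T)\geq T_0s_0-u_0+\frac{s_0}{2T_0}\left(T^2-T_0^2\right).
\]
Substituting this in $s(u)=\inf_T\,[u+P(T)]/T$ gives $s(u)^2\geq s_0^2+2s_0(u-u_0)/T_0$. Thus $s^2$ has a supporting line at every point and is convex.

Ideal gases of bosons and fermions, with any masses, satisfy the hypothesis with $c=\frac13$. The entropy of a mode of frequency $\omega$ is a decreasing function $f(\omega^2/T^2)$. A species of mass $\mu$ therefore contributes $(2\pi)^{-3}\int f(\mathbf p^2+\mu^2/T^2)\,\dd^3p$ to $s/T^3$, and this does not decrease with $T$.

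For free scalar fields vanishing on the walls, the same is true in a box of any size and shape. Indeed, for bosons,
\[
-f'(\xi)=\frac{1}{8\sinh^2(\sqrt\xi/2)}=\frac1{2\xi}\prod_{n\geq1}\left(1+\frac{\xi}{4\pi^2n^2}\right)^{-2}
\]
is completely monotone, so Bernstein's theorem gives $f(\xi)=\int e^{-\tau\xi}\,\dd\rho(\tau)$ with a positive measure $\rho$. Harrell and Stubbe~\cite{HS} proved that $K(\theta)=\theta^{3/2}\sum_ne^{-\theta\lambda_n}$ is non-increasing, where the $\lambda_n$ are the Dirichlet eigenvalues of any bounded domain in $\mathbb R^3$. Therefore $S_m/T^3=\int\tau^{-3/2}e^{-\tau\mu^2/T^2}K(\tau/T^2)\,\dd\rho(\tau)$ does not decrease with $T$.

\section{Stable Equilibration}
Define a mass $M_1$ by $4\pi M_1^2=\frac23S_*$, and let
\[
g(x)=\frac{S_m(E-xM_1)^2}{S_*^2},
\]
with $g=0$ when $xM_1>E$. By hypothesis 3, $g$ is convex until it decreases to zero, so it is convex for all $x\geq0$. No configuration has entropy greater than $S_*$. Applied to $M=0$ and $M=M_1$, this gives $g(0)\leq1$ and $g(1)\leq\frac19$. Convexity then yields
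\begin{equation}
g(x)\leq1-\tfrac89x,\qquad0\leq x\leq1.
\label{chord}
\end{equation}

A stable equilibrium of mass $xM_1$ has $S_m=S_*-S_{bh}$, that is, $g(x)=(1-\frac23x^2)^2$. But
\begin{equation}
\left(1-\tfrac23x^2\right)^2-\left(1-\tfrac89x\right)=\tfrac49\,x\,(1-x)^2(x+2),
\label{identity}
\end{equation}
which is positive for $0<x<1$. A stable equilibrium therefore has either no hole or $x\geq1$. In the latter case $S_{bh}\geq\frac23S_*$, which is eq.~(\ref{half}).

To attain the bound, choose any $M_1$, set $E=\frac98M_1$, and take stiff matter ($P=u$) with $S_m=6\pi M_1^2\sqrt{E_m/E}$. Equation~(\ref{identity}) shows that $S(M)\leq6\pi M_1^2$, with equality at $M=0$ and $M=M_1$. At the second of these maxima, $S_m=\frac12S_{bh}$.

The bound also holds on the way to equilibrium. Suppose the box admits a stable equilibrium with mass $M_*>0$. Start with $M=E$, and let $M$ change continuously, with the matter thermal and $S(M)$ non-decreasing. Until $M$ first reaches $M_*$, the ratio $S_m/S_{bh}$ is below its value at $M_*$. Afterwards, $M$ stays among the global maxima and cannot cross the gap $0<x<1$. Thus eq.~(\ref{half}) holds at all times.

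Now consider an arbitrary configuration, with any number of Kerr--Newman holes of total entropy $S_{bh}=\frac23x^2S_*$. The energy of each hole is at least its irreducible mass, so their total energy is at least $\sqrt{S_{bh}/4\pi}=xM_1$. Hence $\Sext\leq S_m(E-xM_1)$. This implies $\Sext+S_{bh}\leq S_*$ and, by eq.~(\ref{chord}),
\begin{equation}
\left(\frac{\Sext}{S_*}\right)^2+\sqrt{\frac{32}{27}\frac{S_{bh}}{S_*}}\leq1\qquad\text{whenever}\quad S_{bh}\leq\tfrac23S_*.
\label{envelope}
\end{equation}
The stiff example saturates this inequality along its whole length.

If $\Sext\geq S_{bh}>0$, then $S_{bh}\leq\frac12S_*$, and eq.~(\ref{envelope}) gives $\frac49x^4\leq1-\frac89x$, which forces $x<\frac67$. Using eq.~(\ref{identity}),
\[
\frac{S_*-S_{bh}-\Sext}{S_{bh}}\geq\frac{(S_*-S_{bh})^2-\Sext^2}{2S_{bh}(S_*-S_{bh})}\geq\frac{x+2}{x}\cdot\frac{(1-x)^2}{3-2x^2}.
\]
Both factors on the right decrease on $(0,1)$, and their product at $x=\frac67$ is $\frac2{45}$. This proves B.

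It remains to see how the bounds depend on $c$. At no extra cost, I work in $D\geq4$ spacetime dimensions, where $S_{bh}\propto M^\nu$ with $\nu=\frac{D-2}{D-3}$. Take an equilibrium with $\sigma=S_m/S_{bh}>0$. The two temperatures agree, so $M/T=\nu S_{bh}$. By eq.~(\ref{tangent}), transferring the energy $\epsilon M$ from the hole to the matter changes the total entropy by at least $S_{bh}G(\epsilon)$, where
\begin{equation}
G(\epsilon)=\sigma\left[1+\frac{(1+c)\nu\epsilon}{\sigma}\right]^{\frac1{1+c}}-\sigma+(1-\epsilon)^\nu-1.
\label{G}
\end{equation}
We have $G(0)=G'(0)=0$ and $G''(0)=\nu(\nu-1-c\nu/\sigma)$. Local stability therefore requires
\begin{equation}
\sigma\leq(D-2)\,c.
\label{local}
\end{equation}
For $P=cu$, eq.~(\ref{G}) is the exact change, and every $\sigma<(D-2)c$ is locally stable. Setting $D=4$ completes the proof of A.

Stability requires $G(1)\leq0$, or
\begin{equation}
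\sigma\left[\left(1+\frac1\sigma\right)^{1+c}-1\right]\geq(1+c)\,\nu.
\label{global}
\end{equation}
The left side is the slope of a chord of the convex function $z^{1+c}$, and it decreases from infinity to $1+c$ as $\sigma$ grows. So $\sigma\leq\sigma_*$, where $\sigma_*$ is the unique value giving equality.

This bound is also attained by $P=cu$. The derivative $G'$ has the sign of
\begin{equation}
-\frac{c}{1+c}\ln\left[1+\frac{(1+c)\nu\epsilon}{\sigma}\right]-(\nu-1)\ln(1-\epsilon),
\label{sign}
\end{equation}
which is strictly convex and vanishes at $\epsilon=0$. When $\sigma=\sigma_*$, we have $G(0)=G(1)=0$, so its only other zero lies in $(0,1)$. Thus $G$ rises to $G(0)=0$, falls, and rises again to $G(1)=0$. It is never positive.

For $c=1$, we find $\sigma_*=(D-3)/2$. Causality alone therefore excludes stable post-Page equilibria in four and five dimensions, and in no higher dimension. For $D=4$ and $c=\frac13$, we find $\sigma_*\simeq0.063$. For photons, this corresponds to the threshold $M/E\simeq0.977$ of Gibbons and Perry~\cite{GP}. Equation~(\ref{global}) shows that no spectrum of masses in an ideal gas can raise the entropy ratio above their value.

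\section{Self-Gravitating Matter}
I now drop hypothesis 1. Let a fluid fill the region $r_0\leq r\leq R$ between two massless spherical walls, with a hole of mass $M<r_0/2$ at the centre. Its entropy density $s(u)$ obeys hypotheses 2 and 3, and $P=Ts-u\geq0$. Time-symmetric initial data are specified by a mass function with $m(r_0)=M$, $m(R)=E$ and $2m<r$. The Hamiltonian constraint reads $m'=4\pi r^2u$. The entropy is the functional of Sorkin, Wald and Zhang~\cite{SWZ} plus the horizon term,
\begin{equation}
S[m]=4\pi\,m(r_0)^2+\int_{r_0}^R\dd\Sigma,\qquad\dd\Sigma=\frac{4\pi r^2s(u)}{k}\,\dd r,\qquad k=\sqrt{1-\frac{2m}r}.
\label{functional}
\end{equation}
An equilibrium is a static solution, with $u$ positive and piecewise continuous, at the blueshifted Hawking temperature. Writing $g_{tt}=-e^{2\psi}k^2$, Einstein's equations and Tolman's law give
\begin{equation}
\psi'=\frac{4\pi r^2Ts}{r-2m},\qquad\psi(r_0)=0,\qquad Te^\psi k=\frac1{8\pi M}.
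\label{tolman}
\end{equation}

The functional~(\ref{functional}) can be unbounded when $2m$ is allowed to approach $r$, so I ask for less than a global maximum. In this section, an equilibrium is stable if no data with $\tilde m\leq m$ and the same $E$ have more entropy. It is locally stable if this holds for data whose mass function and density are uniformly close to its own.

Put $L=e^\psi(r-2m)$. Let $A$ be any measurable set of radii on which $L\geq\ell>M$, and let $S_A=\sigma S_{bh}>0$ be the entropy of the fluid in it. For $0<\epsilon\leq1$, I choose the competitor
\[
\tilde m=m-e^{-\psi}v,\qquad v(r)=\frac{\epsilon M}{S_A}\int_{A\cap[r,R]}\dd\Sigma.
\]
It has total mass $E$ and a hole of mass $(1-\epsilon)M$. Define $w=v/L$, and let $a=2\epsilon/\sigma$ on $A$ and $a=0$ elsewhere. Differentiating $\tilde m$ and using eq.~(\ref{tolman}), we obtain
\[
\tilde u=u+Ts\,(a+w),\qquad\tilde k^2=k^2(1+2w).
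\]
Since $\tilde u\geq u$ and $\tilde m\leq m$, these data are admissible. By eq.~(\ref{tangent}) applied to $s(u)$, the entropy of each shell is multiplied by at least
\begin{equation}
F_c(a,w)=\frac{[1+(1+c)(a+w)]^{\frac1{1+c}}}{\sqrt{1+2w}}.
\label{F}
\end{equation}
We may always use $c=1$, and $F_1(0,w)=1$, so the shells outside $A$ lose no entropy. On $A$, the variable $v$ is uniformly distributed over $[0,\epsilon M]$ with respect to the probability measure $\dd\Sigma/S_A$. The mean of $w$ is therefore at most $\epsilon M/2\ell$.

First, remove the hole by setting $\epsilon=1$. The function $F_1=\sqrt{1+2a/(1+2w)}$ is decreasing and convex in $w$ (its logarithm is convex). By Jensen's inequality,
\[
\frac{S[\tilde m]-S[m]}{S_{bh}}\geq\sqrt{\sigma^2+\frac{4\sigma\ell}{\ell+M}}-\sigma-1.
\]
Stability forbids the right side from being positive, whence
\begin{equation}
\frac{S_A}{S_{bh}}\leq\frac12\,\frac{\ell+M}{\ell-M}.
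\label{GRglobal}
\end{equation}
As $\psi\geq0$, we may take $A$ to be the region $r-2m\geq\ell$. This proves C, with no assumption that the gravitational field of the fluid is weak.

Next, take $\epsilon$ small. Equation~(\ref{F}) expands as
\[
F_c=1+a-\tfrac c2a^2-(1+c)\,aw+\tfrac{1-c}2w^2+O(\epsilon^3).
\]
The linear term cancels the first-order loss of horizon entropy, and the $w^2$ term is non-negative. Hence
\[
\frac{S[\tilde m]-S[m]}{S_{bh}}\geq\epsilon^2\left[1-\frac{2c}\sigma-\frac{(1+c)M}\ell\right]+O(\epsilon^3).
\]
For $\ell>(1+c)M$, local stability therefore requires
\begin{equation}
\frac{S_A}{S_{bh}}\leq\frac{2c\,\ell}{\ell-(1+c)M}.
\label{GRlocal}
\end{equation}
Equations~(\ref{GRglobal}) and~(\ref{GRlocal}) tend to the optimal constants of A as $\ell/M\to\infty$. For a light fluid with $c\to0$, eq.~(\ref{GRlocal}) takes effect at $r=3M$, the radius beyond which York's heat capacity is negative~\cite{York}.

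The condition $L\geq\ell$ leaves out the blueshifted atmosphere next to the horizon~\cite{tHooft}. If the inner wall already excludes that atmosphere, the bounds cover all the matter. From eq.~(\ref{tolman}) and $P\geq0$,
\[
L'=e^\psi\left[1-4\pi r^2(u-P)\right]\geq-4\pi r^2e^\psi Ts=-\frac{1}{8\pi M}\frac{\dd\Sigma}{\dd r}.
\]
Thus $L\geq r_0-\frac52M$ for as long as the enclosed fluid entropy does not exceed $S_{bh}$. Suppose the equilibrium is stable and $r_0>\frac{11}2M$. If $S_m\geq S_{bh}$, the innermost fluid of entropy $S_{bh}$ would violate eq.~(\ref{GRglobal}) with $\ell=r_0-\frac52M>3M$. So $S_m<S_{bh}$, this value of $\ell$ serves for the entire fluid, and
\begin{equation}
\frac{S_m}{S_{bh}}\leq\frac12\,\frac{2r_0-3M}{2r_0-7M}<1.
\end{equation}
For $c=\frac13$ and $r_0>\frac{13}2M$, the same reasoning with eq.~(\ref{GRlocal}) shows that local stability suffices:
\begin{equation}
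\frac{S_m}{S_{bh}}\leq\frac23\,\frac{6r_0-15M}{6r_0-23M}<1.
\end{equation}

The comparison was made radius by radius, so nothing changes if $s$ depends explicitly on $r$ and $P$ is the radial pressure. Riojas and Strassler~\cite{RS} describe anisotropic matter in this way, and find a formal equilibrium in which orbiting massless particles carry arbitrarily more entropy than the hole. Their $s$ is linear in $u$ at fixed $r$. Equation~(\ref{GRlocal}) then applies with arbitrarily small $c$, and shows that this stationary point of eq.~(\ref{functional}) is not a maximum.

\section{Where the Paradox Survives}
I return to hypothesis 1 and give the hole a charge $Q$ that the matter cannot carry away, so that $|Q|\leq M\leq E$. Hut~\cite{Hut} studied such holes confined with black-body radiation. That a hole of fixed charge can keep producing entropy without disappearing is also familiar~\cite{ST}, and it leads to stable post-Page equilibria even with photons. Indeed, as the volume grows at fixed $E>|Q|$, the maximum $S_*\geq S_m(E-|Q|)$ diverges while $S_{bh}\leq4\pi E^2$. Proposition D determines how much charge is needed for any causal matter to do this.

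Take a stable equilibrium with horizon radius $r_+$, and with $y=|Q|/r_+\in(0,1)$ and $\sigma=S_m/S_{bh}>0$. Then
\[
M=\frac{r_+}2(1+y^2),\qquad S_{bh}=\pi r_+^2,\qquad T=\frac{1-y^2}{4\pi r_+}.
\]
Write $\chi=2y^2/(1-y^2)=M/\sqrt{M^2-Q^2}-1$. Changing the radius to $\tau r_+$, with $\tau\geq y$, gives the matter an energy $\Delta=\frac12r_+(1-\tau)(1-y^2/\tau)$, so that
\[
\frac{\Delta}{TS_{bh}}=2(1-\tau)-\frac{\chi(1-\tau)^2}{\tau}.
\]
It follows that
\begin{equation}
(\sigma+1-\tau^2)^2-\left[\sigma^2+\frac{2\sigma\Delta}{TS_{bh}}\right]=(1-\tau)^2\left[(1+\tau)^2-2\sigma\left(1-\frac\chi\tau\right)\right].
\label{RN}
\end{equation}

The left side is non-negative. For $\Delta\geq-E_m$, this follows from eq.~(\ref{tangent}) with $c=1$, since stability demands $S_m(E_m+\Delta)\leq(\sigma+1-\tau^2)S_{bh}$. For $\Delta<-E_m$, the square bracket on the left is negative, by eq.~(\ref{tangent}) and $S_m(0)=0$. Hence $2\sigma(1-\chi/\tau)\leq(1+\tau)^2$ for all $\tau\geq y$, the case $\tau=1$ following by continuity. We may choose $\tau=t$, with $t$ as in eq.~(\ref{charged}), because $y^2=t^2/(1+3t+t^2)\leq t^2$. Since $1-\chi/t=(1+t)/(1+3t)$, the bound~(\ref{charged}) follows.

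Conversely, take stiff matter at the temperature of the hole, in a volume such that $\sigma=\frac12(1+t)(1+3t)$. The square bracket on the left of eq.~(\ref{RN}) is now exactly $S_m(E_m+\Delta)^2/S_{bh}^2$, and the right side factorises as
\[
\frac{(1-\tau)^2(\tau-t)^2(\tau+2+2t)}{\tau}\geq0.
\]
The quantity $\sigma+1-\tau^2$ is positive at $\tau=1$ and, by this inequality, cannot vanish while the matter has positive energy. Taking square roots shows that no competitor has more entropy. This proves D, whose case $Q=0$ is A. The bound equals one at $t=(\sqrt7-2)/3$. Stable post-Page equilibria with causal matter therefore exist precisely when
\begin{equation}
\frac{|Q|}M>\frac{\sqrt{140\sqrt7-362}}{9}\simeq0.322.
\end{equation}

Two examples show that the other assumptions behind eq.~(\ref{half}) are needed as well. First, local stability is not enough, even for photons. A coaxial cable of length $\Lambda$, cold enough that only its gapless mode is excited, has $E_m=\frac\pi6\Lambda T^2$ for $\Lambda T\gg1$. Attach a very long cable to a chamber that holds the hole and a negligible share of the radiation. The matter is then stiff, and by eq.~(\ref{G}) every $1<\sigma<2$ is locally stable. The expression~(\ref{sign}) is positive for $\epsilon<0$, so the entropy increases all the way from the empty box to this post-Page state. The state is only metastable, although metastable holes can be very long-lived~\cite{PKO}.

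Second, the dominant energy condition invoked in Ref.~\cite{Costa} cannot replace hypothesis 3. Let $\varphi=(1+\sqrt5)/2$, choose a mass $M_0$, and take
\[
E=\varphi M_0,\qquad S_m=4\pi M_0^2\,\varphi\min(z,\sqrt z),\qquad z=\varphi E_m/M_0.
\]
This matter has $0\leq P\leq u$, but its pressure rises abruptly at $z=1$. With $x=M/M_0$, we have $z=\varphi(\varphi-x)$. For $1\leq x\leq\varphi$, the function $S/4\pi M_0^2$ is convex and equals $\varphi^2$ at both ends. For $x\leq1$, it is at most $\varphi^2$, because
\[
(\varphi^2-x^2)^2-\varphi^2z=x(1-x)(\varphi^3-x-x^2)\geq0.
\]
So $M=M_0$ is a global maximum, and it has $S_m=\varphi S_{bh}>S_{bh}$.

\section{Conclusion}
The observation that equilibration can remove the Page-time paradox~\cite{Costa} does not depend on a particular equation of state. For any causal matter, a neutral black hole in stable equilibrium holds at least two thirds of the total entropy, and all post-Page states lie below the maximum by an amount proportional to the horizon area. In spherical symmetry, self-gravity changes the equilibrium bound only by a correction controlled by $M/\ell$. I do not claim that this correction is optimal, and I have not treated rotating boxes or charged matter.

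These results do not resolve the paradox for a freely evaporating hole, and they limit how much of it can be blamed on a lack of equilibrium. Post-Page equilibria exist as metastable states. They also exist as stable ones for $|Q|/M>0.322\ldots$, or in six or more dimensions. In those settings the objection that thermodynamics is being used out of equilibrium is unavailable, and a resolution must be sought among the other premises.

\end{document}
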